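\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\cod}{\bm c}
\newcommand{\dom}{\bm d}

\title[Graph groupoids and hereditary Steinberg algebras]{Graph groupoids\\ and finitely presented hereditary Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ample groupoids whose Steinberg algebras are finitely presented and hereditary. Assuming that the isotropy groups are torsion-free, we prove an analogue of Stallings' Theorem: these are exactly the groupoids of finite directed graphs with a free group of finite rank attached at each sink. Consequently, if the Steinberg algebra of such a groupoid is isomorphic to the Leavitt path algebra of a finite graph, then the groupoid is a graph groupoid. Nothing is assumed about diagonal subalgebras. For a strongly connected graph that is not a cycle, the algebra determines the groupoid up to equivalence and a Cuntz splice, and the graded algebra determines it up to graded equivalence.
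\end{abstract}

\maketitle

\section{Introduction}

A Steinberg algebra is built from a groupoid, and a basic question is how much of the groupoid survives the construction. Some properties pass back and forth without loss. For example, Clark, Hazrat, and Rigby \cite{CHR} proved that a graded ample groupoid is strongly graded exactly when its Steinberg algebra is. The groupoid itself can be recovered, under hypotheses on the isotropy, provided one is told where the diagonal subalgebra lies \cite{ABHS,CR,St19}. Much less is known about the bare algebra. For $C^*$-algebras a great deal is lost: the Cuntz groupoid and its square have isomorphic $C^*$-algebras, although the square is not the groupoid of any directed graph.

In this paper, we show that Leavitt path algebras retain their groupoid structure. Let $K$ be a field, and let $\G$ be an ample groupoid with torsion-free isotropy groups. We do not assume that $\G$ is Hausdorff, effective, amenable, or graded. In Theorem \ref{rigid}, we prove that if $A_K(\G)$ is isomorphic to the Leavitt path algebra of a finite graph, then $\G$ is isomorphic to the groupoid of a finite graph. There is a corresponding statement for Morita equivalence. Thus the passage from graphs to groupoids produces no new models for these algebras.

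The reason is homological. A theorem of Stallings \cite{Sta}, extended to arbitrary coefficients by Dunwoody \cite{Dun}, implies that a finitely generated torsion-free group with a hereditary group algebra is free. Our main result, Theorem \ref{main}, is its counterpart for groupoids with compact unit space and torsion-free isotropy. It says that $A_K(\G)$ is finitely presented and hereditary if and only if $\G$ is the groupoid of a finite graph with a free group of finite rank attached at each sink. Free groups are the case of a single vertex and no edges. When the unit space has no isolated points, the groups disappear, and two ring-theoretic conditions force the algebra to be a strongly graded Leavitt path algebra.

One expects a hereditary algebra to come from a groupoid whose Cayley graphs resemble trees. Our argument for this is in the spirit of \cite{Dun}, and it produces the bottleneck property of Manning \cite{Man}. Related results for Borel graphs are in \cite{CPTT,Ish}. However, tree-like Cayley graphs are far from enough, because every action of a free group has them. The new point is that finite presentation singles out a \emph{direction} in each tree. We apply the bottleneck argument to two units at once, and find that all units close to a given one differ from it along the same branch. This direction gives a $\ZZ$-grading of the groupoid, and from the grading we build a shift map.

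Two earlier results are close to our applications. Ara and Corti\~nas \cite{AC} used Hochschild homology to distinguish a Leavitt algebra from its tensor square. Bilich and Dor-On \cite{BD} recently proved that graded Morita equivalence of Leavitt path algebras is strong shift equivalence, thereby disproving Hazrat's graded classification conjectures. Their theorem compares two graphs. Combining it with ours, we compare a strongly connected graph with an arbitrary graded groupoid with torsion-free isotropy and compact unit space, and obtain a graded reconstruction theorem with no diagonal in it (Theorem \ref{graded}). Without the grading, at most two groupoids remain up to equivalence (Corollary \ref{two}). We do not decide whether both can occur. That is the algebraic Kirchberg--Phillips question of \cite{ALPS}.

The paper is arranged as follows. In Section \ref{prelim}, we collect what we need about Steinberg algebras, quasi-free algebras, and Cayley graphs. In Section \ref{structure}, we construct the direction, the grading, and the shift map, and prove Theorem \ref{main}. In Section \ref{applications}, we apply it to Leavitt path algebras, Kumjian-Pask algebras, and transformation groupoids.

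\section{Preliminaries}\label{prelim}

We follow the groupoid notation of \cite{CHR}. The domain and codomain maps are $\dom$ and $\cod$, and $\G^x=\dom^{-1}(x)$. An \emph{ample} groupoid has a Hausdorff unit space and a basis of compact open bisections. Until Section \ref{applications}, $\G$ is an ample groupoid whose unit space $Z=\G^{(0)}$ is compact. Unadorned tensor products are over the field $K$.

\subsection{Steinberg algebras}
The \emph{Steinberg algebra} $A=A_K(\G)$ is spanned by the characteristic functions $\bm 1_B$ of compact open bisections, with $\bm 1_B\bm 1_C=\bm 1_{BC}$ \cite{St10}. If $\cod(g)\in\dom(B)$, we say that $B$ is \emph{defined at} $g$, and write $Bg$ for the unique arrow in the product. In particular, a unit $x\in\dom(B)$ gives an arrow $Bx$ and a unit $B\cdot x=\cod(Bx)$.

Left $A$-modules are equivalent to $\G$-sheaves of vector spaces \cite{St14}. The constant sheaf corresponds to the diagonal $D=A_K(Z)$, with $\bm 1_B$ sending $\bm 1_U$ to $\bm 1_{\cod(BU)}$. For $x\in Z$, the vector space $K\G^x$ is a left module, in which $\bm 1_B$ sends $g$ to $Bg$, or to $0$ if $Bg$ is undefined. It is flat, being the direct limit of the modules $A\bm 1_U$ over compact open neighbourhoods $U$ of $x$ \cite[Example 2.8]{CHR}. It is also a right module, in which $\bm 1_B$ acts as $\bm 1_{B^{-1}}$ does on the left.

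\subsection{Quasi-free algebras}
Let $\Omega$ be the kernel of the multiplication map $A\otimes A\to A$. The algebra $A$ is \emph{quasi-free} if $\Omega$ is a projective bimodule. Equivalently, homomorphisms out of $A$ lift through square-zero extensions. Quasi-free algebras are hereditary, and the property is Morita invariant \cite{CQ}.

\begin{lemma}\label{flat}
If $A$ is a finitely presented algebra and the module $D$ has flat dimension at most $1$, then $A$ is quasi-free.
\end{lemma}

\begin{proof}
For a left module $M$, let $\mathcal T(M)=M\otimes_DA$, where $D$ acts on both factors from the left. This is the tensor product of sheaves, and it is a bimodule with $\bm 1_B(m\otimes a)b=\bm 1_Bm\otimes\bm 1_Bab$. The functor $\mathcal T$ preserves direct limits, it is exact because $D$ is von Neumann regular, and $\mathcal T(D)=A$. The map $\bm 1_B\otimes a\mapsto\bm 1_B\otimes\bm 1_{B^{-1}}a$ identifies $\mathcal T(A)$ with the usual bimodule $A\otimes_DA$. This bimodule is induced from the von Neumann regular ring $D\otimes D$, so it is flat. By Lazard's Theorem, $\mathcal T$ sends flat modules to flat bimodules.

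Hence the bimodule $A$ has flat dimension at most $1$, and $\Omega$ is flat. A finite presentation of the algebra $A$ gives a finite presentation of the bimodule $\Omega$, so $\Omega$ is projective.
\end{proof}

\subsection{Graph groupoids}
Let $E$ be a finite directed graph. Its boundary path space $\partial E$ consists of the infinite paths and the finite paths ending at a sink. The groupoid $\G_E$ consists of the triples $(\alpha z,|\alpha|-|\beta|,\beta z)$ with $\alpha z,\beta z\in\partial E$. It is graded by the middle entry, and $A_K(\G_E)$ is graded isomorphic to the Leavitt path algebra $L_K(E)$; see \cite[\S4.1]{CHR}.

\begin{definition}
Suppose a group $H_v$ is given for each sink $v$ of $E$. The groupoid $\G_{E,H}$ has the same arrows as $\G_E$ between infinite paths. Its other arrows are the triples $(\alpha,h,\beta)$, where $\alpha$ and $\beta$ end at a sink $v$ and $h\in H_v$, with $(\alpha,h,\beta)(\beta,h',\gamma)=(\alpha,hh',\gamma)$. We regard $\G_E$ as the open subgroupoid where $h=1$, and declare all remaining arrows to be isolated.
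\end{definition}

\begin{lemma}\label{easy}
If every $H_v$ is free of finite rank, then $A_K(\G_{E,H})$ is finitely presented and quasi-free.
\end{lemma}

\begin{proof}
For each free generator of $H_v$, adjoin to $L_K(E)$ a universal invertible element of the corner at $v$. The resulting algebra is finitely presented. It is spanned by $L_K(E)$ and the elements $\alpha h\beta^*$ with $h\ne1$. These map to $A_K(\G_E)$ and to the point masses outside $\G_E$, so the algebra is $A_K(\G_{E,H})$.

It is obtained from a path algebra by universally inverting maps between finitely generated projective modules. Orthogonal idempotents, arrows between them, and invertibility all lift through square-zero extensions. Hence it is quasi-free.
\end{proof}

\subsection{Words and Cayley graphs}
Suppose $A$ is finitely generated. Fix a finite set $\Sc=\Sc^{-1}$ of compact open bisections whose characteristic functions generate $A$ as a unital algebra. A \emph{word} is a sequence $w=s_n\cdots s_1$ in $\Sc$, which we also regard as a bisection. Its length is $|w|=n$, its \emph{initial segments} are $w_i=s_i\cdots s_1$, and the empty word is $Z$.

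The \emph{Cayley graph} at $x\in Z$ has vertex set $\G^x$, with an edge labelled $s$ from $g$ to $sg$ whenever $sg$ is defined. Its degrees are uniformly bounded. It is connected, since the functions $\bm 1_w$ span $A$. We write $d$ for its metric, $B_r(g)$ for closed balls, and $|g|=d(g,\dom(g))$. Right multiplication by an arrow is an isomorphism of labelled Cayley graphs. A word $w$ is \emph{geodesic at} $x$ if $|wx|=|w|$.

A word \emph{separates} two units if it is defined at exactly one of them. The next lemma is a form of Nekrashevych's observation that finite generation implies expansivity \cite{Nek}.

\begin{lemma}\label{sep}
Any two distinct units are separated by a word.
\end{lemma}

\begin{proof}
The functional $f\mapsto\sum_{g\in\G^x}f(g)$ takes the value $1$ on $\bm 1_w$ if $w$ is defined at $x$, and $0$ otherwise. If no word separates $x$ and $y$, their functionals agree on $A$. Restricting to $D$ gives $x=y$.
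\end{proof}

Let $n(x,y)$ be the least length of a word separating $x$ and $y$, with $n(x,x)=\infty$. If $u$ is defined at both units, then
\begin{equation}\label{lip}
n(u\cdot x,u\cdot y)\ge n(x,y)-|u|.
\end{equation}
The \emph{$R$-cylinders} $U_R(x)=\{y\mid n(x,y)>R\}$ form a finite clopen partition of $Z$. By Lemma \ref{sep} and compactness, every clopen set is a union of $R$-cylinders for large $R$.

\section{Groupoids with quasi-free Steinberg algebras}\label{structure}

Until Theorem \ref{main}, we assume that $A$ is finitely generated and quasi-free, and that $\G$ has torsion-free isotropy groups. All constants are independent of the units and arrows under discussion.

\subsection{The pair graph}
The bimodule map
\[
\pi\colon A\otimes K\Sc\otimes A\to\Omega,\qquad a\otimes s\otimes b\mapsto a\bm 1_s\otimes b-a\otimes\bm 1_sb,
\]
is surjective. Choose a bimodule section $\iota$, and put $\tau=\iota\pi$. There is a constant $\ell$ such that each $\tau(1\otimes s\otimes1)$ is a linear combination of terms $\bm 1_u\otimes t\otimes\bm 1_{u'}$, with $t\in\Sc$ and with words $u,u'$ of length at most $\ell-2$.

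Fix $x,y\in Z$, and apply $K\G^x\otimes_A-\otimes_AK\G^y$. The inclusion $\Omega\to A\otimes A$ remains injective, because it splits as a map of left modules and $K\G^y$ is flat. So $\pi$ gives a map
\[
\partial\colon K\G^x\otimes K\Sc\otimes K\G^y\to K\G^x\otimes K\G^y,\qquad g\otimes s\otimes h\mapsto s^{-1}g\otimes h-g\otimes sh,
\]
and $\tau$ gives an endomorphism of its domain, such that
\begin{equation}\label{tau}
\partial\tau=\partial\qquad\text{and}\qquad\ker\partial\subseteq\ker\tau.
\end{equation}

We read $\partial$ as the boundary map of a graph. The \emph{pair graph} $P(x,y)$ has vertex set $(\G^x\times\G^y)\cup\{*\}$. The edge $g\otimes s\otimes h$ joins $(s^{-1}g,h)$ to $(g,sh)$, where a pair with an undefined entry is read as $*$, and $*$ counts as $0$ in chains. Thus $(a,b)$ is adjacent to $(sa,sb)$ when $s$ is defined at both $a$ and $b$. It is adjacent to $*$ if and only if some $s\in\Sc$ is defined at exactly one of them. A word separating $x$ and $y$ traces a path from $(x,y)$ to $*$. We always stop a path when it first reaches $*$.

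Call $(a,b)$ and $(a',b')$ \emph{$\ell$-close} if $d(a,a')\le\ell$ and $d(b,b')\le\ell$.

\begin{lemma}\label{bottle}
Let $\gamma_1$ and $\gamma_2$ be paths in $P(x,y)$ from $p\ne*$ to $q$. Suppose that $q=*$, or that the component of $p$ does not contain $*$. Then there is a path $\gamma$ from $p$ to $q$ such that every vertex of $\gamma$ other than $*$ is $\ell$-close to a vertex of $\gamma_1$, and also to a vertex of $\gamma_2$.
\end{lemma}

\begin{proof}
Regard the paths as chains with boundary $p-q$. By \eqref{tau}, $\tau(\gamma_1)=\tau(\gamma_2)$, and this chain also has boundary $p-q$. Consider the component of $p$ in its support. If that component contained neither $q$ nor $*$, the coefficients of the boundary would sum to both $0$ and $1$ on it. So it contains $q$. Any path from $p$ to $q$ in the support has the required property, by the choice of $\ell$.
\end{proof}

\begin{lemma}\label{haus}
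The groupoid $\G$ is Hausdorff.
\end{lemma}

\begin{proof}
It suffices to show that $Z$ is closed. Suppose $g\in\overline Z\setminus Z$. Then $\dom(g)=\cod(g)=:x$, so $g$ has infinite order. Write $g=wx$ for a word $w$, and put $r=\ell+|w|$. The set $w\cap Z$ does not contain $x$, but has $x$ in its closure. Choose $y\in w\cap Z$ so close to $x$ that $n(x,y)>2r+1$, and that $u\cdot y=y$ implies $u\cdot x=x$ for every word $u$ of length at most $2r+1$.

Let $\gamma_1$ be a path from $(x,y)$ to $*$. The word $w^j$ traces a path from $(x,y)$ to $(g^j,y)$. Continue it by the image of $\gamma_1$ under the automorphism $(a,b)\mapsto(ag^j,b)$, and call the result $\gamma_2$. For large $j$, no vertex of this image is $2\ell$-close to a vertex of $\gamma_1$. So the vertices of the path $\gamma$ from Lemma \ref{bottle} are $\ell$-close to the path traced by $w^j$. Their second coordinates therefore lie in $B_r(y)$.

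We claim that each vertex $(a,b)$ of $\gamma$ satisfies $b=uy$ and $\cod(a)=u\cdot x$ for some word $u$ with $|u|\le r$. Suppose this holds, and the next vertex is $(sa,sb)$. Write $sb=u'y$ with $|u'|\le r$. Then $u'^{-1}su$ fixes $y$, hence $x$, and so $\cod(sa)=u'\cdot x$. This proves the claim. Since $n(x,y)>r+1$, no such vertex is adjacent to $*$, which is a contradiction.
\end{proof}

\begin{lemma}\label{qt}
Put $\delta=3\ell$. If $z$ lies on a geodesic from $u$ to $v$ in a Cayley graph, then every path from $u$ to $v$ meets $B_\delta(z)$.
\end{lemma}

\begin{proof}
The vertices $(g,g)$ form a component of $P(x,x)$ that does not contain $*$ and is a copy of the Cayley graph. Apply Lemma \ref{bottle} to the geodesic and the given path. The resulting path has a vertex $a$ with $d(u,a)=d(u,z)$. Since $a$ is within $\ell$ of the geodesic, $d(a,z)\le2\ell$. Also, $a$ is within $\ell$ of the given path.
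\end{proof}

\begin{lemma}\label{lift}
There is a constant $R_0$ with the following property. If $n(x,y)>r+R_0$, and $u,u'$ are words of length at most $r$ defined at $x$, then $ux=u'x$ if and only if $uy=u'y$.
\end{lemma}

\begin{proof}
By Lemma \ref{haus}, $w\cap Z$ is clopen in $Z$ for every word $w$. Choose $R_0\ge4\delta+6$ so that $w\cap Z$ is a union of $R_0$-cylinders whenever $|w|\le4\delta+6$.

For each $a\in B_r(x)$, choose a geodesic word $w^a$ with $w^ax=a$. We claim that $sw^ay=w^by$ whenever $a$ and $b=sa$ both lie in $B_r(x)$. Let $a_i$ and $b_i$ be the $i$th vertices of the two geodesics, kept constant after their ends. By Lemma \ref{qt}, $a_i$ is within $\delta+1$ of some $b_j$. Then $|i-j|\le\delta+1$, so $d(a_i,b_i)\le2\delta+2$.

Join $a_i$ to $b_i$ by a word of at most this length, using the empty word for $i=0$ and $s$ for $i=r$. This divides the closed path into quadrilaterals of length at most $4\delta+6$, based at the vertices $a_i$. By \eqref{lip} and the choice of $R_0$, the corresponding quadrilaterals in $\G^y$ are closed too. The claim follows.

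By induction, $uy=w^{ux}y$ whenever $|u|\le r$. This gives one implication, and the other is symmetric.
\end{proof}

In particular, the labelled ball $B_r(x)$ is a locally constant function of $x$.

\subsection{The direction of separation}
Let $w$ be a shortest word separating $x$ and $y$. If $i<|w|-R_0$, then $w_i$ is geodesic at $x$ and at $y$. Otherwise Lemma \ref{lift} would allow us to replace $w_i$ by a shorter word. It follows that
\begin{equation}\label{almost}
i-2R_0\le|w_ix|\le i\qquad\text{for all }i<|w|,
\end{equation}
and likewise at $y$.

\begin{lemma}\label{funnel}
Put $\lambda=3\ell+2R_0+2$. Let $w$ be a shortest word separating $x$ and $y$, and let $i\le|w|-\lambda$. Then every path from $(x,y)$ to $*$ has a vertex whose first coordinate lies in $B_\lambda(w_ix)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{bottle} to the path traced by $w$ and the given path, obtaining $\gamma$. As long as its first coordinate stays in $B_i(x)$, the vertices of $\gamma$ have the form $(ux,uy)$ with $|u|\le i$, by Lemma \ref{lift}. These are not adjacent to $*$. Hence $\gamma$ has a vertex with first coordinate $a$ such that $|a|=i$.

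This $a$ is within $\ell$ of some $w_jx$ with $j<|w|$, and \eqref{almost} gives $|i-j|\le\ell+2R_0$. So $d(a,w_ix)\le2\ell+2R_0$. Finally, $a$ is within $\ell$ of a first coordinate on the given path.
\end{proof}

The following proposition is the key step. It says that all the units in a small cylinder are separated in the same direction.

\begin{proposition}\label{direction}
Put $\mu=2\lambda+3R_0$. Let $U$ be an $(r+\mu)$-cylinder with more than one point. There is a word $\omega$ of length $r$, geodesic at every point of $U$, such that
\[
d(w'_ry,\omega y)\le\mu
\]
whenever $w'$ is a shortest word separating two points $y,y'\in U$.
\end{proposition}

\begin{proof}
Let $w$ be a shortest word defined at some, but not all, points of $U$, and put $\omega=w_r$. Then $w$ is a shortest separating word for every pair in $U$ that it separates. Each point of $U$ belongs to such a pair, so $\omega$ is geodesic throughout $U$.

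There is a pair $(y'',z)$ in $U$, with $y''\in\{y,y'\}$, that is separated by both $w$ and $w'$. Indeed, if $w$ separates $y$ and $y'$, take that pair. Otherwise take any $z\in U$ that $w$ separates from both, and note that $w'$ separates $z$ from one of them.

By Lemma \ref{funnel}, $d(w'_jy'',\omega y'')\le\lambda$ for some $j<|w'|$. Now \eqref{almost} applies to $w'$ at $y''$, so $|j-r|\le\lambda+2R_0$. Thus $d(w'_ry'',\omega y'')\le2\lambda+2R_0$. By Lemma \ref{lift}, the same bound holds at $y$.
\end{proof}

Let $Z'$ be the closed invariant set of non-isolated units, and let $\G'=\G|_{Z'}$. Until Theorem \ref{main}, we consider only Cayley graphs at points of $Z'$.

Put $r_0=\delta+\mu+1$. For each $(r_0+\mu)$-cylinder meeting $Z'$, fix a word $\omega$ as in Proposition \ref{direction}. For $x\in Z'$ in that cylinder, let $\Phi(x)$ be the component of $\G^x\setminus B_\delta(x)$ containing $\omega x$. For $g\in\G^x$, put $\Phi(g)=\Phi(\cod(g))g$. This is a component of $\G^x\setminus B_\delta(g)$.

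A geodesic ray in $\G^x$ is \emph{forward} if, for every $g\in\G^x$, all but finitely many of its vertices lie in $\Phi(g)$. To produce such rays, take $y_m\to x$ with $y_m\ne x$, and shortest words $w^m$ separating $x$ and $y_m$. After passing to a subsequence, $w^m_ix$ is eventually constant for each $i$, say equal to $\xi_i$. We call the geodesic ray $(\xi_i)$ a \emph{limit ray} at $x$.

\begin{lemma}\label{rays}
Limit rays are forward. Hence a forward ray starts at every vertex.
\end{lemma}

\begin{proof}
Let $g=ux$, and put $x'=u\cdot x$. For large $m$, let $v^m$ be a shortest word separating $x'$ and $u\cdot y_m$. By Proposition \ref{direction}, $v^m_{r_0}x'$ is within $\mu$ of $\omega x'$, so it lies in $\Phi(x')$. By \eqref{almost}, the path of $v^m$ does not return to $B_\delta(x')$. Thus $v^m_jg\in\Phi(g)$ for $r_0\le j<|v^m|$.

Fix $i>|u|+r_0+\lambda+\delta$, and take $m$ large. The word $v^mu$ separates $x$ and $y_m$. By Lemma \ref{funnel}, its path has a vertex within $\lambda$ of $\xi_i$. This vertex is at distance more than $|u|+r_0$ from $x$, so it is $v^m_jg$ with $j>r_0$. Since $d(\xi_i,g)>\lambda+\delta$, we conclude that $\xi_i\in\Phi(g)$. The last assertion follows by right translation.
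\end{proof}

\begin{lemma}\label{local}
The subset $\Phi(x)\cap B_{r_0}(x)$ of the labelled ball is a locally constant function of $x\in Z'$.
\end{lemma}

\begin{proof}
Put $t=r_0+2\delta+2$. It suffices to show that if two vertices of $B_{r_0}(x)$ are joined by a path avoiding $B_\delta(x)$, then they are joined by such a path in $B_{t+2\delta+1}(x)$.

Consider a maximal subpath at distance at least $t$ from $x$. Its ends $a,b$ satisfy $|a|=|b|=t$. Let $a'$ lie on a geodesic from $x$ to $a$, with $|a'|=t-\delta-1$. The subpath avoids $B_\delta(a')$, so by Lemma \ref{qt} a geodesic from $x$ to $b$ meets $B_\delta(a')$. Hence $d(a,b)\le4\delta+2$. Replace the subpath by a geodesic. Its vertices have distance between $t-2\delta-1$ and $t+2\delta+1$ from $x$, as required.
\end{proof}

\subsection{A grading}
We now count the sets $\Phi(g)$ entered by a path, as one counts walls in a space with walls. For $v\in\G^x$, define
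\[
\kappa(v)=\sum_{g\in\G^x}\big(\bm 1_{\Phi(g)}(v)-\bm 1_{\Phi(g)}(x)\big).
\]
A term vanishes unless $B_\delta(g)$ meets a given path from $x$ to $v$, so the sum is finite. The sets $\Phi(g)$ are compatible with right translation, so $\kappa\colon\G'\to\ZZ$ is a functor. It is continuous by Lemma \ref{local}. Choose $M\ge1$ such that $|\kappa(u)-\kappa(v)|\le M$ for adjacent vertices $u,v$.

\begin{proposition}\label{gates}\
\begin{enumerate}[\upshape(1)]
\item There is a constant $C\ge0$ such that $\kappa(v_j)-\kappa(v_i)\ge j-i-C$ for every forward ray $(v_i)$ and all $i\le j$.
\item For each $m$ there is a constant $N(m)$ with the following property. If $u$ and $v$ lie in the same component of $\{\kappa\le j\}\subseteq\G^x$, and $\kappa(u),\kappa(v)\ge j-m$, then $d(u,v)\le N(m)$.
\item The functor $\kappa$ is injective on every isotropy group of $\G'$.
\end{enumerate}
\end{proposition}

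\begin{proof}
Lemma \ref{qt} and the definition of a forward ray give
\begin{equation}\label{sides}
v_i\notin\Phi(v_a)\ \text{ if }i<a-\delta,\qquad v_j\in\Phi(v_a)\ \text{ if }j>a+\delta.
\end{equation}

(1) The term $\bm 1_{\Phi(g)}(v_j)-\bm 1_{\Phi(g)}(v_i)$ equals $1$ for $g=v_a$ with $i+\delta<a<j-\delta$. If the term is negative, then the ray meets $B_\delta(g)$ both at or before $v_j$ and at or after $v_j$. This forces $d(g,v_j)\le3\delta$, which holds for a bounded number of $g$.

(2) Let $(u_i)$ be a forward ray from $u$, and let $i$ be the least integer greater than $m+C+M\delta$. By (1), $\kappa>j$ on $B_\delta(u_i)$. So $u$ and $v$ are joined outside this ball, and \eqref{sides} gives $v\notin\Phi(u_i)$. A forward ray $(v_t)$ from $v$ must therefore meet $B_\delta(u_i)$, at $v_t$ say. Then
\[
t-C\le\kappa(v_t)-\kappa(v)\le m+M(i+\delta).
\]
Hence $d(u,v)\le i+\delta+t$ is bounded in terms of $m$.

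(3) Let $g$ be an isotropy arrow at $x$ with $\kappa(g)=0$. A path from $x$ to $g$ lies in $\{\kappa\le j\}$ for some $j$, and so do its translates by powers of $g$. By (2), $g$ has only finitely many powers. So $g=x$.
\end{proof}

\subsection{The shift map}
Several nearby vertices may have the same degree, so we first break ties. The set
\[
\{g\in\G'\setminus Z\mid\kappa(g)=0,\ |g|\le N(0)\}
\]
is compact, and $\dom\ne\cod$ on it by Proposition \ref{gates}(3). Hence there is a locally constant map $\chi\colon Z'\to\{0,\dots,q-1\}$ with $\chi(\dom(g))\ne\chi(\cod(g))$ for all $g$ in this set. Define the \emph{height} of a vertex by
\[
\eta(v)=q\kappa(v)+\chi(\cod(v)).
\]
Right translation changes heights by a constant. By Proposition \ref{gates}(2), each component of $\{\eta\le j\}$ has at most one vertex of height $j$.

Write $u\preceq v$ if there is a path from $u$ to $v$ on which $\eta\le\eta(v)$. This is the order that defines the elimination tree of an ordered graph \cite{Liu}. It is a partial order, compatible with right translation, and $u\prec v$ implies $\eta(u)<\eta(v)$. The upper bounds of a vertex form a chain. Any two vertices have a common upper bound, namely a highest vertex on a path joining them. Since $\kappa$ is unbounded above, each vertex $u$ has a least strict upper bound, which we denote by $\sigma u$.

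\begin{proposition}\label{tree}
For all $u,v\in\G^x$, there are $m,m'\ge0$ with $\sigma^mu=\sigma^{m'}v$. Moreover, there is $R_1$ such that, for each $R_1$-cylinder $Q$ meeting $Z'$, some word $\alpha_Q$ is defined on $Q$ and satisfies $\sigma x=\alpha_Qx$ for all $x\in Q\cap Z'$.
\end{proposition}

\begin{proof}
The upper bounds of $u$ are exactly the vertices $\sigma^mu$, which gives the first assertion.

A forward ray from $x$ reaches positive degree within $C+1$ steps. A highest vertex on that segment is a strict upper bound of $x$. So $0\le\kappa(\sigma x)\le m_0:=M(C+1)$, and $|\sigma x|\le N(m_0)$. As balls, degrees, and $\chi$ are locally constant, it remains to prove the following: if $x\preceq v$ and $\kappa(v)\le m_0$, then this is witnessed by a path in a ball of bounded radius.

Put $j=\kappa(v)$ and $t=m_0+MN(M)+1$, and take any witnessing path. The ends of a maximal subpath in $\{\kappa\le j-t\}$ have degree greater than $j-t-M$. They are therefore within $N(M)$ of each other. Replace each such subpath by a geodesic, on which $j-2t-M\le\kappa<j$. The new path still witnesses $x\preceq v$. By Proposition \ref{gates}(2), it stays within $N(2t+M)$ of $x$.
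\end{proof}

\begin{lemma}\label{expand}
There is $m\ge1$ such that, for every $t$, there is $R$ with the following property. Let $x\in Z'$, and let $\alpha$ be a word with $|\alpha|\le t$ and $\alpha x=\sigma^mx$. Then
\[
n(\alpha\cdot y,\alpha\cdot y')<n(y,y')\qquad\text{for all distinct }y,y'\in U_R(x).
\]
\end{lemma}

\begin{proof}
Put $v=\sigma^mx$. Since $\eta(v)\ge\eta(x)+m$, we have $M|v|\ge\kappa(v)\ge m/q-1$. So we can fix $m$ such that $|v|>2\mu+2N(M)$ for all $x$.

Let $(\xi_i)$ be a limit ray at $x$, and let $\xi_i$ be its last vertex before it first leaves $\{\eta\le\eta(v)\}$. Then $\xi_i\preceq v$ and $\kappa(\xi_i)\ge\kappa(v)-M$, so $d(\xi_i,v)\le N(M)$. Therefore
\[
2\mu+N(M)<i\le t+N(M).
\]

Apply Proposition \ref{direction} with $r=i$ to $U_{i+\mu}(x)$, obtaining a word $\omega$. By the definition of a limit ray, $d(\xi_i,\omega x)\le\mu$. Let $w'$ be a shortest word separating $y$ and $y'$. If $R$ is large in terms of $t$, then Lemma \ref{lift} gives $d(\alpha y,\omega y)\le\mu+N(M)$, while Proposition \ref{direction} gives $d(\omega y,w'_iy)\le\mu$. So $u\alpha y=w'_iy$ for a word $u$ with $|u|\le2\mu+N(M)<i$. By Lemma \ref{lift}, $u\alpha y'=w'_iy'$ as well.

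Write $w'=w''w'_i$. Then $w''u$ is shorter than $w'$, and it separates $\alpha\cdot y$ and $\alpha\cdot y'$.
\end{proof}

We can now prove the structure theorem. The construction of the graph from the shift map follows Parry's argument that an open, positively expansive map of a zero-dimensional space is of finite type \cite{Par}.

\begin{theorem}\label{main}
Let $K$ be a field, and let $\G$ be an ample groupoid with compact unit space and torsion-free isotropy groups. The following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $A_K(\G)$ is finitely presented and hereditary;
\item $A_K(\G)$ is finitely presented, and its module $A_K(\G^{(0)})$ has flat dimension at most $1$;
\item $A_K(\G)$ is finitely generated and quasi-free;
\item $\G\cong\G_{F,H}$ for a finite graph $F$ and free groups $H_v$ of finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{easy} gives (4) $\Rightarrow$ (1), the implication (1) $\Rightarrow$ (2) is clear, and Lemma \ref{flat} gives (2) $\Rightarrow$ (3). Assume (3).

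\emph{The shift.} On each cylinder $Q$ from Proposition \ref{tree}, put $\Sigma(y)=\alpha_Qy$ and $T(y)=\alpha_Q\cdot y$. Let $m$ be as in Lemma \ref{expand}, and choose $R_2\ge R_1$ large. By \eqref{lip}, for each $x\in Z'$ the map $T^m$ is given on $U_{R_2}(x)$ by a single product $\alpha$ of $m$ words $\alpha_Q$, and $\alpha x=\sigma^mx$. By Lemma \ref{expand}, we may assume that $T^m$ strictly decreases $n$ on pairs of distinct points of $U_{R_2}(x)$.

Restrict $\Sigma$ and $T$ to the union $Y$ of the $R_2$-cylinders meeting $Z'$. The set $Z\setminus Y$ is compact and consists of isolated points, so it is finite. Let $\Qc$ be the partition of $Z$ into the $R_2$-cylinders in $Y$ and the points outside $Y$. The \emph{itinerary} of $y$ lists the members of $\Qc$ containing $y,Ty,T^2y,\dots$, and ends if this sequence leaves $Y$.

Distinct points have distinct itineraries. For finite itineraries, this holds because $T$ is injective on each member of $\Qc$ in $Y$. If $y\ne y'$ had the same infinite itinerary, then $n(T^{jm}y,T^{jm}y')$ would be an infinite decreasing sequence of positive integers.

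\emph{The graph.} Let $\Qc_j$ be the clopen partition given by the first $j$ entries of the itinerary. By compactness, there is $j\ge1$ such that $T(Q)$ is a union of members of $\Qc_j$ for every $Q\in\Qc$ in $Y$. Each member $e$ of $\Qc_{j+1}$ in $Y$ has the form $Q\cap T^{-1}(P)$ with $P\in\Qc_j$, and $T$ maps it bijectively onto $P$. Let $F$ have vertex set $\Qc_j$ and these sets $e$ as edges, with $s(e)\supseteq e$ and $r(e)=T(e)$. Itineraries give a homeomorphism $Z\cong\partial F$ that carries $T$ to the shift.

We make two adjustments at isolated points. First, each vertex on a cycle without exit is a single point of $Z$. For each such cycle, remove one of these points from the domain of $T$, deleting the corresponding edge. Now the finite boundary paths are exactly the isolated points. Second, if two sinks lie in the same $\G$-orbit, add an edge from one to the other, and define $\Sigma$ at the first to be any arrow to the second. Repeating this, we arrange that each orbit contains at most one sink. Let $H_v$ be the isotropy group of $\G$ at the sink $v$.

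\emph{The isomorphism.} Put $\Sigma_i(x)=\Sigma(T^{i-1}x)\cdots\Sigma(Tx)\Sigma(x)$. Define a functor $\G_{F,H}\to\G$ by
\begin{align*}
(x,i-i',y)&\longmapsto\Sigma_i(x)^{-1}\Sigma_{i'}(y)&&\text{for infinite paths with }T^ix=T^{i'}y,\\
(x,h,y)&\longmapsto\Sigma_{|x|}(x)^{-1}\,h\,\Sigma_{|y|}(y)&&\text{for finite paths.}
\end{align*}
It is continuous and is the identity on units, so it is a local homeomorphism. It is bijective over the isolated points, by the choice of the sinks and groups.

For $x\in Z'$, we have $\Sigma_i(x)=\sigma^ix$. Given $g\in\G'$ from $y$ to $x$, Proposition \ref{tree} gives $\sigma^ig=\sigma^{i'}y$ for some $i,i'$. This says that $g=\Sigma_i(x)^{-1}\Sigma_{i'}(y)$. So the functor is surjective. It is injective because $\sigma^ix=\sigma^{i'}x$ implies $i=i'$. Thus $\G\cong\G_{F,H}$.

\emph{The groups.} The set $\G_{F,H}\setminus\G_F$ is closed and discrete, so each $s\in\Sc$ meets it in a finite set. As $\Sc$ generates $\G$, each $H_v$ is finitely generated.

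Let $p=\bm 1_{\{v\}}$. Then $pAp=KH_v$, and $Ap$ is a free right $KH_v$-module. If $I$ is the augmentation ideal, then $Ap\otimes_{KH_v}I$ embeds in $Ap$, so it is projective. It is a quotient of a direct sum of copies of $Ap$, hence a summand of one. Multiplying by $p$ shows that $I$ is projective. By Dunwoody's Theorem \cite{Dun}, a group of cohomological dimension at most $1$ over a field acts on a tree with finite stabilisers. Since $H_v$ is torsion-free, it is free.
\end{proof}

\begin{corollary}
Let $\G$ be as in Theorem \ref{main}, and suppose $\G^{(0)}$ has no isolated points. If $A_K(\G)$ is finitely presented and hereditary, then $\G$ admits a strong $\ZZ$-grading, and $A_K(\G)$ is a strongly graded Leavitt path algebra.
\end{corollary}

\begin{proof}
The graph $F$ has no sinks, so this follows from \cite[Theorems 3.11 and 4.2]{CHR}.
\end{proof}

\begin{remark}
The hypothesis on isotropy cannot be omitted. If the characteristic is not $2$, the group $\ZZ/2\ZZ$ has Steinberg algebra $K\times K$, which is a Leavitt path algebra. Nor can finite presentation be weakened to finite generation in (2), as the transformation groupoid of an infinite minimal subshift shows; see Corollary \ref{free}.
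\end{remark}

\section{Applications}\label{applications}

In this section, all isomorphisms and Morita equivalences are $K$-linear.

\subsection{Leavitt path algebras}

\begin{theorem}\label{rigid}
Let $\G$ be an ample groupoid with torsion-free isotropy groups, and let $E$ be a finite graph. Suppose $A_K(\G)$ is Morita equivalent to $L_K(E)$. Then there is a compact open set $U\subseteq\G^{(0)}$ meeting every orbit, and for every such $U$ there is a finite graph $F$ with $\G|_U\cong\G_F$. In particular, if $A_K(\G)\cong L_K(E)$, then $\G\cong\G_F$ for a finite graph $F$.
\end{theorem}

\begin{proof}
Since $A_K(\G)$ is Morita equivalent to a unital algebra, one of its local units $\bm 1_U$ is a full idempotent. This happens exactly when $U$ meets every orbit. The corner $A_K(\G|_U)$ is then Morita equivalent to $L_K(E)$. For unital algebras, finite generation is Morita invariant \cite{MS}, and so is quasi-freeness. By Theorem \ref{main}, $\G|_U\cong\G_{F,H}$ with each $H_v$ free.

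The domain $KH_v$ is a corner of $A_K(\G|_U)$, so it is the endomorphism ring of an indecomposable finitely generated projective $L_K(E)$-module. By \cite[Theorem 3.5]{AMP}, this module is $wL_K(E)$ for a vertex $w$. Since $wL_K(E)w$ has no nontrivial idempotents, exactly one boundary path starts at $w$. So $wL_K(E)w$ is $K$ or $K[t,t^{-1}]$, and $H_v$ is trivial or infinite cyclic. Adding a loop at each sink with $H_v\cong\ZZ$ gives the required graph. Finally, if $A_K(\G)$ is unital, we may take $U=\G^{(0)}$.
\end{proof}

Let $A_E$ be the adjacency matrix of $E$. The \emph{Cuntz splice} $E_-$ has the same Bowen--Franks group as $E$, and $\det(I-A_{E_-})=-\det(I-A_E)$; see \cite{ALPS}.

\begin{corollary}\label{two}
In Theorem \ref{rigid}, suppose $E$ is strongly connected, has an edge, and is not a cycle. Then $\G$ is equivalent to $\G_E$ or to $\G_{E_-}$. If $\det(I-A_E)=0$, then $\G$ is equivalent to $\G_E$.
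\end{corollary}

\begin{proof}
The algebra $L_K(F)$ is purely infinite simple. After repeatedly deleting sources, which replaces $\G_F$ by an equivalent groupoid, $F$ is strongly connected and is not a cycle. Comparing $K_0$ shows that $E$ and $F$ have isomorphic Bowen--Franks groups, so their determinants agree up to sign. By Franks' Theorem \cite{Fr}, the group and the determinant classify such graphs up to flow equivalence. Flow equivalent graphs have equivalent groupoids \cite{MM}.
\end{proof}

\subsection{Graded reconstruction}
Consider $\ZZ$-graded ample groupoids with compact unit space. Call two of them \emph{graded equivalent} if they are connected by finitely many of the following operations and their inverses:
\begin{enumerate}[\upshape(1)]
\item graded isomorphism;
\item restriction to a compact open set of units meeting every orbit;
\item adding $g\mapsto f(\cod(g))-f(\dom(g))$ to the grading, for a locally constant $f\colon\G^{(0)}\to\ZZ$.
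\end{enumerate}
Two unital graded algebras are \emph{graded Morita equivalent} if one is the graded endomorphism ring of a graded progenerator over the other. Each operation above preserves the graded Morita equivalence class of the Steinberg algebra.

We use the theorem of Bilich and Dor-On \cite{BD}: for finite graphs with no sinks or sources, the Leavitt path algebras are graded Morita equivalent if and only if the adjacency matrices are strong shift equivalent.

\begin{theorem}\label{graded}
Let $E$ be a finite strongly connected graph that has an edge and is not a cycle. Let $\G$ be a $\ZZ$-graded ample groupoid with compact unit space and torsion-free isotropy groups. Then $A_K(\G)$ is graded Morita equivalent to $L_K(E)$ if and only if $\G$ is graded equivalent to $\G_E$.
\end{theorem}

\begin{proof}
Only the forward implication needs proof. As in Corollary \ref{two}, we may assume that $\G=\G_F$, with $F$ strongly connected and not a cycle, but with an unknown grading. The degree of $(x,1,Tx)$, where $T$ is the shift, is a locally constant function of $x$. After passing to a higher edge graph, it depends only on the first edge. So the grading is given by integer weights on the edges of $F$.

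We claim that closed paths have positive weight. The monoid of finitely generated graded projective right $L_K(E)$-modules is generated by the shifts $vL_K(E)(i)$, subject to the relations $vL_K(E)(i)=\sum_{s(e)=v}r(e)L_K(E)(i-1)$ \cite{AHLS}. Let $\rho>1$ be the Perron eigenvalue of $A_E$. A positive eigenvector defines an additive function $\phi$ on this monoid, positive on nonzero modules, with $\phi(P(i))=\rho^i\phi(P)$. Transfer $\phi$ to $A=A_K(\G)$. If $\alpha$ is a closed path at $v$ of weight $j$, then $\alpha\alpha^*A\cong vA(-j)$ is a proper summand of $vA$, because $\alpha$ has an exit. So $\rho^{-j}<1$, proving the claim.

Let $f(v)$ be the least weight of a path from a fixed vertex to $v$. Adding $f(s(e))-f(r(e))$ to the weight of each edge $e$ makes all weights nonnegative. By subdividing edges, we make them $0$ or $1$. The edges of weight $0$ form no cycles. Let $F'$ have as vertices the ranges of edges of weight $1$. Its edges are the paths from such a vertex that consist of edges of weight $0$ followed by one edge of weight $1$. Then $F'$ is finite and strongly connected, and $\G$ is graded equivalent to $\G_{F'}$ with its canonical grading.

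By \cite{BD}, $A_{F'}$ and $A_E$ are strong shift equivalent. It remains to treat an elementary equivalence between matrices $RS$ and $SR$. Form the bipartite graph with blocks $R$ and $S$, giving its $R$-edges weight $1$ and its $S$-edges weight $0$. The restrictions of its groupoid to the two vertex classes are the graded groupoids of $RS$ and $SR$.
\end{proof}

\subsection{Kumjian-Pask algebras and transformation groupoids}
The groupoid $\G_\Lambda$ of a $k$-graph has isotropy groups contained in $\ZZ^k$, and its Steinberg algebra is the Kumjian-Pask algebra $\operatorname{KP}_K(\Lambda)$; see \cite[\S4.2]{CHR}. So Theorem \ref{rigid} applies.

\begin{corollary}
Let $\Lambda$ be a row-finite $k$-graph with finitely many vertices and no sources. Then $\operatorname{KP}_K(\Lambda)$ is Morita equivalent to the Leavitt path algebra of a finite graph if and only if $\G_\Lambda$ is isomorphic to the groupoid of a finite graph.
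\end{corollary}

For actions of free groups, the homological hypothesis in Theorem \ref{main} is automatic, and we obtain a criterion for finite presentation.

\begin{corollary}\label{free}
Let a free group $\Gamma$ act on a compact, totally disconnected Hausdorff space $X$. Then $A_K(\Gamma\ltimes X)$ is finitely presented if and only if $\Gamma\ltimes X\cong\G_{F,H}$ for a finite graph $F$ and free groups $H_v$ of finite rank. In particular, if the action is free and $X$ is infinite, then the algebra is not finitely presented.
\end{corollary}

\begin{proof}
The isotropy groups are free. The algebra $A=A_K(\Gamma\ltimes X)$ is a free right $K\Gamma$-module, and $A\otimes_{K\Gamma}K\cong A_K(X)$. Inducing the standard resolution of $K$ shows that $A_K(X)$ has projective dimension at most $1$. Now apply Theorem \ref{main}. If $\partial F$ is infinite, then $F$ has a cycle, so $\G_{F,H}$ has nontrivial isotropy.
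\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPS} G. Abrams, A. Louly, E. Pardo, and C. Smith, \emph{Flow invariants in the classification of Leavitt path algebras}, J. Algebra 333 (2011).

\bibitem{ABHS} P. Ara, J. Bosa, R. Hazrat, and A. Sims, \emph{Reconstruction of graded groupoids from graded Steinberg algebras}, Forum Math. 29 (2017).

\bibitem{AC} P. Ara and G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. 141 (2013).

\bibitem{AHLS} P. Ara, R. Hazrat, H. Li, and A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory 12 (2018).

\bibitem{AMP} P. Ara, M.A. Moreno, and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007).

\bibitem{BD} B. Bilich and A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

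\bibitem{CR} T.M. Carlsen and J. Rout, \emph{Diagonal-preserving graded isomorphisms of Steinberg algebras}, Commun. Contemp. Math. 20 (2018).

\bibitem{CPTT} R. Chen, A. Poulin, R. Tao, and A. Tserunyan, \emph{Tree-like graphings, wallings, and median graphings of equivalence relations}, Forum Math. Sigma 13 (2025).

\bibitem{CHR} L.O. Clark, R. Hazrat, and S.W. Rigby, \emph{Strongly graded groupoids and strongly graded Steinberg algebras}, J. Algebra 530 (2019).

\bibitem{CQ} J. Cuntz and D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. 8 (1995).

\bibitem{Dun} M.J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. 38 (1979).

\bibitem{Fr} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems 4 (1984).

\bibitem{Ish} H. Ishikura, \emph{Decomposition of Borel graphs and cohomology}, preprint (2025).

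\bibitem{Liu} J.W.H. Liu, \emph{The role of elimination trees in sparse factorization}, SIAM J. Matrix Anal. Appl. 11 (1990).

\bibitem{Man} J.F. Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. 9 (2005).

\bibitem{MM} K. Matsumoto and H. Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. 54 (2014).

\bibitem{MS} S. Montgomery and L.W. Small, \emph{Fixed rings of Noetherian rings}, Bull. London Math. Soc. 13 (1981).

\bibitem{Nek} V. Nekrashevych, \emph{Growth of \'etale groupoids and simple algebras}, Internat. J. Algebra Comput. 26 (2016).

\bibitem{Par} W. Parry, \emph{Symbolic dynamics and transformations of the unit interval}, Trans. Amer. Math. Soc. 122 (1966).

\bibitem{Sta} J.R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. 88 (1968).

\bibitem{St10} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. 223 (2010).

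\bibitem{St14} B. Steinberg, \emph{Modules over \'etale groupoid algebras as sheaves}, J. Aust. Math. Soc. 97 (2014).

\bibitem{St19} B. Steinberg, \emph{Diagonal-preserving isomorphisms of \'etale groupoid algebras}, J. Algebra 518 (2019).

\end{thebibliography}

\end{document}
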